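\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=1in, right=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\D{{\mathcal D}}
\def\Q{{\mathcal Q}}
\def\W{{\mathcal W}}
\def\e{{\rm e}}
\def\d{{\,\rm d}}
\def\w{{\rm w}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Energy conservation in the 3D Euler equations\\ near a rough wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
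\maketitle

\begin{abstract}
We determine how smooth a wall must be for the Onsager-critical condition
$$
\lim_{|y|\to0}\frac1{|y|}\int_0^T\int_{\dist(x,\partial\Omega)>|y|}|u(t,x+y)-u(t,x)|^3\d x\d t=0
$$
to imply the energy balance for a weak solution $u\in L^3(0,T;L^3(\Omega))$ of the incompressible Euler equations. Here $\Omega$ is either bounded or the region above a periodic graph, and we allow external forces in a class dual to this condition.

We first prove that the balance holds whenever the normal to $\partial\Omega$ has modulus of continuity $O(|\log r|^{-5/3})$. Nothing is assumed about the pressure, or about boundedness or continuity of $u$ at the wall. In particular unforced solutions conserve energy.

We then show that the exponent $5/3$ is sharp. For every $p<5/3$ we construct a $C^1$ wall whose normal has modulus $O(|\log r|^{-p})$, and a forced solution that is smooth in the interior, satisfies the condition above, and loses energy at the wall.
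\end{abstract}

\section{Introduction}

A smooth solution of the incompressible Euler equations
$$
\partial_tu+(u\cdot\nabla)u+\nabla p=f,\qquad\nabla\cdot u=0,\qquad u\cdot n=0\ \mbox{ on }\partial\Omega,
$$
changes its kinetic energy only through the work done by $f$. \cite{O} predicted that this remains true for weak solutions with more than one third of a derivative. In the absence of boundaries this was proved, in increasing generality, by \cite{E}, \cite{CET}, \cite{DR} and \cite{CCFS}; see also \cite{S}. \cite{I} showed that the exponent $1/3$ cannot be lowered.

\cite{RRS1} treated the domain $\T^2\times\R_+$ by reflecting the solution in the wall. They proved that an unforced solution $u\in L^3(0,T;L^3)$ conserves energy if it satisfies the bulk condition
\begin{equation}\label{bulk}
\lim_{|y|\to0}\frac1{|y|}\int_0^T\int_{\dist(x,\partial\Omega)>|y|}|u(t,x+y)-u(t,x)|^3\d x\d t=0,
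\end{equation}
belongs to $L^3(0,T;L^\infty)$ in a strip along the wall, and is continuous at the wall for almost every $t$. A version with a pressure-free weak formulation is given in \cite{RRS2}.

Curved walls were first considered by \cite{BT}, for $C^2$ domains and $u\in L^3(0,T;C^\alpha(\overline\Omega))$ with $\alpha>1/3$. \cite{BTW}, \cite{DN} and \cite{NN} need Onsager regularity only in the interior, but they impose conditions on the velocity and the pressure near the wall. \cite{BBT} replace these conditions by H\"older continuity of $u$ up to the boundary. More recently \cite{DI} reached Lipschitz domains, assuming that $u$ and $p$ are bounded near the wall and that the normal velocity vanishes there in a strong sense.

In this paper we ask for which walls \eqref{bulk} is sufficient \emph{on its own}. We say that a $C^1$ domain is of class $\W_p$ if its unit normal satisfies
\begin{equation}\label{modulus}
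|n(x)-n(y)|\le C\,\bigl|\log|x-y|\bigr|^{-p},\qquad x,y\in\partial\Omega,\quad|x-y|<1/2.
\end{equation}
Our main result, Theorem \ref{main}, is that \eqref{bulk} implies the energy balance in every domain of class $\W_{5/3}$. For a flat wall and $f=0$ this is the theorem of \cite{RRS1} with both boundary hypotheses removed. The result allows any force in a class dual to \eqref{bulk}. In Theorem \ref{sharp} we show that it is false in $\W_p$ for every $p<5/3$. In particular it does not extend to all $C^1$ domains, or to all Lipschitz domains.

The counterexample uses a rough force from this dual class. We do not know whether there is one with $f=0$, or with $f\in L^1(0,T;L^2)$. Rough forces have been used to test the sharpness of Onsager-type criteria on the torus, for example by \cite{CL} and \cite{CP}.

The following heuristic explains the exponent. Condition \eqref{bulk} just fails to give $u$ a trace, and the velocity at distance $2^{-K}$ from the wall can be almost as large as $K$. So a drag of size about $1/K$, exerted by the roughness at smaller scales, can carry a non-zero energy flux. Suppose that each of the next $K$ scales has grooves of slope $\omega$ on its own fraction $1/K$ of the wall. Then \eqref{bulk} permits velocity fluctuations of almost $K^{1/3}$ over these grooves, and hence pressures of almost $K^{2/3}$. The resulting drag is $K^{2/3}\omega$, which equals $1/K$ when $\omega=K^{-5/3}$.

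Several of our tools are classical. The proof of Theorem \ref{main} uses the commutator estimate of \cite{CET}, the relative energy identity from the theory of weak--strong uniqueness \citep{L}, the freezing method of \cite{C}, and a square-function estimate of the kind proved by \cite{D}. The counterexample carries momentum by rapid oscillations, as in \cite{DS}. It also uses a row of cat's-eye vortices bifurcating from a shear flow (compare \citealp{LZ}).

\section{Weak solutions in a domain with a rough wall}

We consider bounded $C^1$ domains in $\R^3$, and domains
$$
\Omega=\{x=(x',x_3)\in\T^2\times\R:\ x_3>\phi(x')\},\qquad\phi\in C^1(\T^2),\quad\T=\R/\Z.
$$
We give the arguments in the second case, where we set $d(x)=x_3-\phi(x')$. The changes needed for bounded domains are in Section \ref{sec:bounded}.

We write $\<\cdot,\cdot\>$ for the inner product of $L^2(\Omega)$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega\times(0,T))$. Until Section \ref{sec:sharp} the constants implied by $\lesssim$ depend only on $\Omega$.

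\subsection{Function spaces and forces}

Let $\D_\sigma$ be the set of divergence-free fields in $C_c^\infty(\Omega)$, let $H_\sigma$ be its closure in $L^2(\Omega)$, and let $\P$ be the orthogonal projection onto $H_\sigma$. We call a field $F$ \emph{tangent} if its extension by zero is divergence free. The space $H_\sigma$ consists of the tangent fields in $L^2$, and its orthogonal complement consists of gradients.

\begin{lemma}\label{leray}
$\P$ is bounded in the norm of $L^3(\Omega)$.
\end{lemma}

\begin{proof}
For bounded $C^1$ domains this is a theorem of \cite{SS}. Localising it gives, for $\nabla\Phi=F-\P F$ and any ball $B$ of a fixed small radius,
$$
\|\nabla\Phi\|_{L^3(\Omega\cap B)}\lesssim\|F\|_{L^3(\Omega\cap2B)}+\|\nabla\Phi\|_{L^2(\Omega\cap2B)}.
$$
Summing cubes, we see that it suffices to bound $\|\nabla\Phi\|_{L^2}$ by $\|F\|_{L^3}$.

The Leray projection on $\T^2\times\R$ is bounded in $L^3$, so after subtracting a gradient we may assume that $F$ is the restriction of a divergence-free field on $\T^2\times\R$. Let $\zeta(x_3)$ be a cutoff equal to one near the wall. Then $\|\nabla\Phi\|_{L^2}^2=\<F,\nabla\Phi\>=\<F,\nabla(\zeta\Phi)\>$. We normalise $\Phi$ to have mean zero on $\Omega\cap\supp\,\zeta$, and the bound follows from the Poincar\'e and H\"older inequalities.
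\end{proof}

Set $\delta_yF=F(\cdot+y)-F$ on $\Omega\cap(\Omega-y)$, and zero elsewhere. We denote by $X$ the space of fields on $\Omega\times(0,T)$ for which
$$
\|F\|_X:=\|F\|_3+[F]<\infty,\qquad[F]:=\sup_{0<|y|\le1}|y|^{-1/3}\|\delta_yF\|_3.
$$

\begin{lemma}\label{increments}
If $u\in L^3(0,T;L^3)$ satisfies \eqref{bulk} then $\|\delta_yu\|_3=o(|y|^{1/3})$.
\end{lemma}

\begin{proof}
If $y$ lies in a narrow cone about $e_3$ then $\dist(x+y,\partial\Omega)\ge c|y|$ for all $x\in\Omega$. Take $q<1$ with $1-q<cq$ and write $\delta_yu=\sum_{i\ge0}[u(\cdot+q^iy)-u(\cdot+q^{i+1}y)]$. Every term is controlled by \eqref{bulk}, and the bounds form a geometric series. For general $y$, compare both $u(x)$ and $u(x+y)$ with $u(x+y+C|y|e_3)$.
\end{proof}

\begin{definition}[Admissible force]
An admissible force is a series $f=\sum_nf_n$, with $f_n\in L^{3/2}(\Omega\times(0,T))$ and $\sum_n\|f_n\|_{X^*}<\infty$. For $\psi\in X$ its work is
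$$
\pair f\psi_t:=\sum_n\int_0^t\<f_n,\psi\>\d\tau.
$$
\end{definition}

This class is modelled on $B^{-1/3}_{3/2,1}$, the predual of $B^{1/3}_{3,\infty}$. By dominated convergence,
\begin{equation}\label{weakconv}
\pair f{\psi_j}_t\to\pair f\psi_t\qquad\mbox{if}\quad\sup_j\|\psi_j\|_X<\infty\ \mbox{ and }\ \|\psi_j-\psi\|_3\to0.
\end{equation}

\begin{definition}[Weak solution]
A weak solution with admissible force $f$ is a function $u\in C_\w([0,T];H_\sigma)$ such that
\begin{equation}\label{weak}
\<u(t),\psi\>-\<u(0),\psi\>=\int_0^t\<u\otimes u:\nabla\psi\>\d\tau+\pair f\psi_t
\end{equation}
for every $t\in[0,T]$ and every $\psi\in\D_\sigma$.
\end{definition}

The test functions vanish near the wall, so the weak solutions of \cite{RRS1,RRS2} are weak solutions in this sense.

\subsection{Regularising the equation}

Let $u\in L^3(0,T;L^3)$ be a weak solution that satisfies \eqref{bulk}. Fix a large constant $C_0$ and a large integer $k_0$, and set
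$$
a_k=\sup_{0<|y|\le C_02^{-k}}|y|^{-1/3}\|\delta_yu\|_3,\qquad\alpha_K=\frac1K\Bigl(\|u\|_3+\sum_{k=k_0}^Ka_k\Bigr).
$$
Both sequences tend to zero, and $a_l+\alpha_l\lesssim\alpha_K$ for $l\ge K\ge2k_0$.

Take a mollifier $\varphi$ supported in a small ball about $e_3$, and define
$$
J_KF(x)=\int\varphi(z)F(x+2^{-K}z)\d z,\qquad v_K=J_Ku,\qquad u_K=\P v_K.
$$
The field $v_K$ is divergence free and smooth up to the wall, and $H_K:=v_K-u_K=\nabla\Phi_K$ is the gradient of a harmonic function. Since $H_K=(I-\P)(v_K-u)$, Lemma \ref{leray} and the usual estimates for mollifiers give
\begin{equation}\label{moll}
\|v_K-u\|_3+\|H_K\|_3+2^{-K}\|\nabla v_K\|_3\lesssim2^{-K/3}a_K.
\end{equation}
The stress $R_K=J_K(u\otimes u)-v_K\otimes v_K$ is an average of products of two increments of $u$, so
\begin{equation}\label{stress}
\|R_K\|_{3/2}+2^{-K}\|\nabla R_K\|_{3/2}\lesssim2^{-2K/3}a_K^2.
\end{equation}

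The adjoint $J_K^*$ maps $\D_\sigma$ into itself, and $\|J_K^*\psi\|_X\lesssim2^{K/3}\|\psi\|_3$. It is also bounded from $L^3(0,T;L^2)$ into $X$, so $J_Kf:=\sum J_Kf_n$ belongs to $L^{3/2}(0,T;L^2)$. We test \eqref{weak} with $J_K^*\psi$ and use $(v\cdot\nabla)v=\curl v\times v+\frac12\nabla|v|^2$. This shows that $u_K\in W^{1,3/2}(0,T;L^2)$ and
\begin{equation}\label{reg}
\partial_tu_K=\P\bigl(-\curl u_K\times u_K+g_K+J_Kf\bigr),\qquad g_K:=-\curl v_K\times H_K-\dv R_K.
\end{equation}
By \eqref{moll} and \eqref{stress},
\begin{equation}\label{gK}
\|g_K\|_{3/2}\lesssim2^{K/3}a_K^2.
\end{equation}

\section{Estimates at the wall}

In this section and the next, $\Omega$ is of class $\W_{5/3}$.

\subsection{Oscillation on boundary boxes}

Let $\Q_k$, $k\ge k_0$, be the dyadic squares of side $2^{-k}$ in $\T^2$. For $Q\in\Q_k$ let $x_Q$ be the point of the wall above the centre of $Q$, and set $B_Q=\Omega\cap B(x_Q,R2^{-k})$. If $R$ is large these sets are nested like the squares. Those of generation $k$ have bounded overlap and cover $\{d<4\cdot2^{-k}\}$.

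Let $F_Q$ be the mean of $F$ on $B_Q$, and put
$$
m_Q(F)=\Bigl(\frac1{|B_Q|}\int_{B_Q}|F|^3\Bigr)^{1/3},\qquad\osc_Q(F)=m_Q(F-F_Q).
$$
For time-dependent $F$ we set
$$
m_k(F)=\Bigl(\int_0^T\sum_{Q\in\Q_k}4^{-k}m_Q(F)^3\d t\Bigr)^{1/3},
$$
and we define $\osc_k(F)$ from $\osc_Q(F)$ in the same way. Then
\begin{equation}\label{basic}
m_k(F)\lesssim2^{k/3}\|F\|_3,\qquad\osc_k(F)\lesssim[F],\qquad\osc_k(F)\lesssim2^{-2k/3}\|\nabla F\|_3,
\end{equation}
and $\osc_k(u)\lesssim a_k$. Comparing the means on successive ancestors gives, for $Q\subset S$ and $J\le k$,
\begin{equation}\label{chain}
m_Q(F)\lesssim m_S(F)+\sum_{Q\subset Q'\subset S}\osc_{Q'}(F),\qquad m_k(F)\lesssim m_J(F)+\sum_{j=J}^k\osc_j(F).
\end{equation}

To measure the flatness of the wall, let $\phi_t$ be the mollification of $\phi$ at scale $t$ with a radial kernel, and set
$$
\rho(x)=x_3-\phi_{d(x)}(x'),\qquad\beta_Q=\osc_Q(\nabla\rho).
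$$
The function $\rho$ is $C^1$ and vanishes on the wall, and $\beta_Q\lesssim k^{-5/3}$ for $Q\in\Q_k$. We define $b_k(F)$ like $m_k(F)$, with $\beta_Qm_Q(F)$ in place of $m_Q(F)$.

The next lemma says that the bound $k^{-5/3}$ cannot be attained at many scales over the same part of the wall.

\begin{lemma}\label{carleson}
For $k_0\le J\le J'$,
$$
\Bigl(\sum_{k=J}^{J'}b_k(F)^3\Bigr)^{1/3}\lesssim J^{-5/3}\Bigl(m_J(F)+\sum_{j=J}^{J'}\osc_j(F)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\gamma(x',t)=|\partial_t\phi_t|+t|\nabla_{x',t}\nabla\phi_t|$. Each quantity here is the convolution of $\nabla\phi$ with a smooth, compactly supported kernel of mean zero at scale $t$.

Fix $S\in\Q_j$, and let $\hat S=CS\times(0,C2^{-j})$. We may subtract a constant from $\nabla\phi$ and truncate it to a multiple of $S$ without changing $\gamma$ on $\hat S$. So $\gamma\lesssim j^{-5/3}$ on $\hat S$, and Plancherel's Theorem gives $\int_{\hat S}\gamma^2\d x'\d t/t\lesssim j^{-10/3}4^{-j}$. Hence
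$$
\int_{\hat S}\gamma^3\,\frac{\d x'\d t}t\lesssim j^{-5}4^{-j}.
$$

We have $\nabla\rho=(-\nabla\phi_t,1)-\partial_t\phi_t\nabla d$, evaluated at $t=d(x)$. Hardy's inequality in $t$, together with Poincar\'e's inequality on the upper half of $\hat Q$, therefore yields $\beta_Q^3\lesssim8^k\int_{\hat Q}\gamma^3\d x'\d t$ for $Q\in\Q_k$. Summing over all dyadic squares in $S$,
\begin{equation}\label{carl}
\sum_{Q\subset S}|Q|\beta_Q^3\lesssim\int_{\hat S}\gamma^3\,\frac{\d x'\d t}t\lesssim j^{-5}|S|.
\end{equation}
Now insert the first inequality of \eqref{chain} into the definition of $b_k$. Use Minkowski's inequality to separate the generations of the ancestors, and apply \eqref{carl} to each ancestor.
\end{proof}

\begin{lemma}\label{model}
If $F$ is tangent and $Q\in\Q_k$ then there are a constant vector $W$ and a field $Z$, tangent near $B_Q$, such that
$$
|W|\le m_Q(F),\qquad m_Q(F-W)\lesssim\osc_Q(F),\qquad m_Q(Z-W)\lesssim\beta_Qm_Q(F).
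$$
Moreover $m_Q(F\cdot\nabla d)\lesssim\osc_Q(F)+k^{-5/3}m_Q(F)$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a bump function of height one on $B(x_Q,2^{-k})$, and set $n_Q=4^k\int_\Omega\nabla\chi=4^k\int_{\partial\Omega}\chi n$. This vector has length comparable to one, and it is parallel to $\nabla d$ on $B_Q$ up to $O(k^{-5/3})$. Since $\int_\Omega F\cdot\nabla\chi=0$ we have $|F_Q\cdot n_Q|\lesssim\osc_Q(F)$. Take $W$ to be the projection of $F_Q$ onto $n_Q^\perp$. This proves all the claims that do not involve $Z$.

For each constant vector $c$ the field $\nabla\rho\times c=\curl(\rho c)$ is tangent. Applying the previous estimate to these fields shows that $\nu:=(\nabla\rho)_Q$ satisfies $|\nu\times n_Q|\lesssim\beta_Q$, and so $|W\cdot\nu|\lesssim\beta_Q|W|$. We can therefore take $Z=|\nu|^{-2}\,\nabla\rho\times(W\times\nu)$.
\end{proof}

\subsection{Regularity of $u_K$}

\begin{lemma}\label{decay}
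There is an integer $i\ge3$ such that, for all large $k$ and all tangent $F$,
$$
\osc_{k+i}(F)\le\tfrac12\osc_k(F)+Cb_k(F)+C2^{-2k/3}\|\curl F\|_3.
$$
\end{lemma}

\begin{proof}
Take $Q\in\Q_k$, a square $S\in\Q_{k+i}$ inside it, and $W,Z$ from Lemma \ref{model}. After a rotation, the wall in $B(x_S,2^{-k})$ is a graph of slope $O(k^{-5/3})$. We flatten it by a shear, which preserves volume.

Transform $F-Z$ as a vector field and $F-W$ as a one-form. Extend both across the flattened wall, with even tangential and odd normal components, and call the results $\tilde F$ and $Y$. Since $F-Z$ is tangent, $\tilde F$ is divergence free in a full ball. Since the tangential components of $Y$ are even, $\curl Y$ is just the extension of the transform of $\curl F$.

On this ball the $L^3$ means of $\tilde F-Y$ and of $2^{-k}\curl Y$ are bounded by a multiple of
$$
\mathcal E:=k^{-5/3}\osc_Q(F)+\beta_Qm_Q(F)+2^{-k}m_Q(\curl F),
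$$
and that of $\tilde F$ is bounded by a multiple of $\osc_Q(F)+\mathcal E$. We have
$$
-\Delta\tilde F=\curl(\curl Y)+\curl\curl(\tilde F-Y).
$$
By the Calder\'on--Zygmund inequality, $\tilde F$ is a harmonic field plus a remainder whose $L^3$ mean is $O(\mathcal E)$. The interior gradient estimate for the harmonic part now gives
$$
\osc_S(F)\le C2^{-i}\osc_Q(F)+C2^i\mathcal E.
$$
Choose $i$ with $C2^{-i}\le1/4$, and then $k$ so large that $C2^ik^{-5/3}\le1/4$. Summing over $S$ and $Q$ and integrating in time completes the proof.
\end{proof}

\begin{lemma}\label{uK}
There is $\eps>0$ such that the following hold for all large $K$.
\begin{enumerate}
\item[(i)] $\osc_k(u_K)\lesssim a_k$ for $k\le K$, and $m_k(u_K)\lesssim K\alpha_K$ for $k\ge K$.
\item[(ii)] For $k\ge K$ we have $\osc_k(u_K)+\osc_k(H_K)\lesssim2^{-\eps(k-K)}\alpha_K+c_k$, where
$$
\Bigl(\sum_{k\ge J}c_k^3\Bigr)^{1/3}\lesssim J^{-5/3}K\alpha_K\quad(J\ge K),\qquad\sum_{k\ge K}c_k\lesssim\alpha_K.
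$$
\item[(iii)] $\|\nabla H_K\|_{L^3(\{d>2^{-k}\}\times(0,T))}\lesssim2^{2k/3}\alpha_K$ for all $k\ge k_0$, and $\|u_K\|_X\lesssim\|u\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{moll} and \eqref{basic} we get $\osc_k(u_K)\lesssim a_k$ for $k\le K$, and $\osc_k(u_K)\lesssim a_K$ for $K\le k\le K+i$. Then \eqref{chain} gives $m_K(u_K)\lesssim K\alpha_K$. Since $\curl u_K=\curl v_K$, iterating Lemma \ref{decay} yields
$$
\osc_k(u_K)\lesssim2^{-\eps(k-K)}a_K+c_k,\qquad c_k:=\sum_{K\le j<k}2^{-\eps(k-j)}b_j(u_K),
$$
with $\eps=1/i$. The same bound holds for $H_K$, because $\osc_k(v_K)\lesssim2^{-2(k-K)/3}a_K$.

Using \eqref{chain} and the crude bound $b_j\lesssim j^{-5/3}m_j$, we obtain
$$
m_k(u_K)+\sum_{j=K}^k\osc_j(u_K)\lesssim K\alpha_K+\sum_{K\le j<k}j^{-5/3}m_j(u_K).
$$
By the discrete Gronwall inequality the left-hand side is $O(K\alpha_K)$. This proves (i).

Lemma \ref{carleson} now gives $(\sum_{k\ge J}b_k(u_K)^3)^{1/3}\lesssim J^{-5/3}K\alpha_K$, and convolution with $2^{-\eps k}$ preserves this bound. By H\"older's inequality,
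$$
\sum_{J\le k<2J}c_k\lesssim J^{2/3}J^{-5/3}K\alpha_K=\frac KJ\,\alpha_K.
$$
Summing over $J=K,2K,4K,\dots$ proves (ii).

The gradient bound in (iii) follows from (ii), \eqref{moll} and interior estimates for the harmonic field $H_K$. For $|y|\ge2^{-K}$ the bound on $\delta_yu_K$ follows from \eqref{moll}. For $|y|\approx2^{-k}<2^{-K}$ we estimate $\delta_yv_K$ by \eqref{moll}. We estimate $\delta_yH_K$ by $\osc_k(H_K)$ within distance $O(|y|)$ of the wall, and by the gradient bound elsewhere.
\end{proof}

\section{Energy conservation on $\Omega$}

\subsection{The nonlinear term}

Near the wall the relative velocity $u_l-u_K$ is large but nearly constant on each box. The next lemma exploits the fact that a constant tangential velocity produces no drag at first order.

\begin{lemma}\label{trilinear}
If $K$ is large, $l>K$ and $w=u_l-u_K$, then for every $t\in[0,T]$
$$
\Bigl|\int_0^t\<\curl w\times w,u_K\>\d\tau\Bigr|\lesssim\alpha_K^3.
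$$
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_K$, $H=H_K$ and $\Phi=\Phi_K$. By \eqref{moll}, \eqref{chain} and Lemmas \ref{carleson} and \ref{uK} we have, for $k,J\ge K$,
\begin{equation}\label{w}
\begin{gathered}
\|w\|_3\lesssim2^{-K/3}\alpha,\qquad\osc_k(w)\lesssim\alpha,\qquad m_k(w)\lesssim(k-K+1)\alpha,\\
\Bigl(\sum_{J\le k<2J}b_k(w)^3\Bigr)^{1/3}\lesssim J^{-2/3}\alpha.
\end{gathered}
\end{equation}
In addition, for fixed $l$ and $K$, the quantities $m_k(w)$ and $m_k(u_K)$ are bounded in $k$, while $\osc_k(w)$ and $\osc_k(u_K)$ tend to zero.

We first decompose $\Phi$. For $Q\in\Q_k$ choose smooth functions $\eta_Q\ge0$, supported in $B(x_Q,R2^{-k-2})$ and with $j$th derivatives $O(2^{jk})$, whose sum is one on $\{0\le d\le2^{-k}\}$. Let $P_Q$ be the affine function with gradient $H_Q$ and the same mean as $\Phi$ on $B_Q$. The function
$$
\Phi^k=\Phi-\sum_{Q\in\Q_k}\eta_Q(\Phi-P_Q)
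$$
is smooth up to the wall, and it equals $\Phi$ outside a layer of thickness $O(2^{-k})$. For a fixed large integer $q$ and $Q\in\Q_k$, put $\chi_Q=\eta_Q(\Phi^{k+q+1}-\Phi^{k+q})$. Then
$$
\Phi=\Phi^{K+q}+\sum_{k\ge K}\sum_{Q\in\Q_k}\chi_Q\qquad\mbox{in }\Omega.
$$
The construction reproduces affine functions. So Poincar\'e's inequality and interior estimates for harmonic functions give
$$
|\nabla^2\chi_Q|\lesssim2^k\osc_Q(H),\qquad\|\nabla^2\Phi^{K+q}\|_3\lesssim2^K\|H\|_3.
$$
Since $\sum_k\osc_k(H)<\infty$, the integral of $|w|^2|\nabla^2\Phi|$ is finite, and we may integrate the series term by term.

Next, multiply $\curl w\times w=\dv(w\otimes w)-\frac12\nabla|w|^2$ by $u_K$ times a cutoff in $d$ at scale $2^{-j}$, and integrate by parts. Each term containing the gradient of the cutoff has a factor $w\cdot\nabla d$ or $u_K\cdot\nabla d$. These terms vanish as $j\to\infty$ by the last part of Lemma \ref{model}. Therefore
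$$
\int_0^t\<\curl w\times w,u_K\>\d\tau=\int_0^t\<w\otimes w:\nabla^2\Phi-\nabla v_K\>\d\tau.
$$
The contributions of $\nabla v_K$ and $\nabla^2\Phi^{K+q}$ are $O(\alpha^3)$ by \eqref{moll} and \eqref{w}.

For the term $\chi_Q$, apply Lemma \ref{model} to $w$. Since $w$ and $Z$ are tangent, they are both orthogonal to $\nabla(W\cdot\nabla\chi_Q)$. Hence
$$
\int_\Omega w\otimes w:\nabla^2\chi_Q=\int_\Omega\bigl[(w-W)\otimes(w-W)+(Z-W)\otimes W\bigr]:\nabla^2\chi_Q,
$$
and this is bounded by $C4^{-k}\osc_Q(H)\,[\osc_Q(w)^2+\beta_Qm_Q(w)^2]$. By H\"older's inequality it remains to estimate
$$
\sum_{k\ge K}\osc_k(H)\bigl[\osc_k(w)^2+b_k(w)m_k(w)\bigr].
$$
We use Lemma \ref{uK}(ii) and \eqref{w}. The terms with $\osc_k(w)^2$ sum to $O(\alpha^3)$, as do those with the factor $2^{-\eps(k-K)}$. For the remaining terms, H\"older's inequality gives
$$
\sum_{J\le k<2J}c_kb_k(w)m_k(w)\lesssim J^{1/3}\cdot J^{-5/3}K\alpha\cdot J^{-2/3}\alpha\cdot J\alpha=\frac KJ\,\alpha^3,
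$$
and we sum over $J=K,2K,4K,\dots$.
\end{proof}

\subsection{The energy balance}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded domain, or the region above a periodic graph, of class $\W_{5/3}$. Let $u\in L^3(0,T;L^3(\Omega))$ be a weak solution with admissible force $f$ that satisfies \eqref{bulk}. Then
\begin{equation}\label{balance}
\tfrac12\|u(t)\|_{L^2}^2=\tfrac12\|u(0)\|_{L^2}^2+\pair fu_t\qquad\mbox{for every}\quad t\in[0,T].
\end{equation}
In particular, if $f=0$ then energy is conserved.
\end{theorem}

\begin{proof}
Take $l>K$, and set $w=u_l-u_K$ and $\mathcal I(t)=\<u_l,u_K\>-\frac12\|u_K\|_{L^2}^2$. Then $\mathcal I'=\<\partial_tu_l,u_K\>+\<\partial_tu_K,w\>$. By the antisymmetry of the triple product,
$$
\<\curl u_l\times u_l,u_K\>+\<\curl u_K\times u_K,w\>=\<\curl w\times w,u_K\>.
$$
So \eqref{reg} gives
\begin{multline*}
\mathcal I(t)-\mathcal I(0)=\pair f{J_l^*u_K}_t+\int_0^t\<g_l,u_K\>\d\tau\\
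+\pair f{J_K^*w}_t+\int_0^t\<g_K,w\>\d\tau-\int_0^t\<\curl w\times w,u_K\>\d\tau.
\end{multline*}
We let $l\to\infty$ and then $K\to\infty$. For every $t$ we have $\mathcal I(t)\to\frac12\|u(t)\|_{L^2}^2$. The last three terms are $O(\alpha_K\|f\|_{X^*}+\alpha_K^3)$ uniformly in $l$, by \eqref{gK}, \eqref{w} and Lemma \ref{trilinear}.

Since $u_K\in X$ and $m_k(u_K)$ is bounded in $k$, the extension of $u_K$ by zero has increments $O(|y|^{1/3})$ in $L^3$. Thus $J_l^*u_K$ is bounded in $X$ uniformly in $l$. Using \eqref{weakconv} twice, together with Lemma \ref{uK}(iii), we obtain
\begin{equation}\label{work}
\lim_{K\to\infty}\lim_{l\to\infty}\pair f{J_l^*u_K}_t=\pair fu_t.
\end{equation}

It remains to show that $\int_0^t\<g_l,u_K\>\d\tau\to0$ as $l\to\infty$ with $K$ fixed. Here constants may depend on $K$ and $u$. Take a dyadic partition of unity $1=\zeta+\sum_{j=k_0}^l\zeta_j$ in the variable $d$. The function $\zeta$ is supported where $d\le2^{-l}$, the function $\zeta_j$ where $d\approx2^{-j}$ for $j>k_0$, and $\zeta_{k_0}$ covers the interior. By Lemma \ref{uK},
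$$
\|\zeta u_K\|_3\le C2^{-l/3},\qquad2^j\|\zeta_ju_K\|_3+\|\nabla(\zeta_ju_K)\|_3\le C2^{2j/3}.
$$
By \eqref{gK} the part with $\zeta$ is $O(a_l^2)$. After an integration by parts, \eqref{stress} shows that the terms $\<\dv R_l,\zeta_ju_K\>$ also contribute $O(a_l^2)$ in total. Finally,
$$
\<\curl v_l\times H_l,\zeta_ju_K\>=\<v_l-v_j,\curl(H_l\times\zeta_ju_K)\>+\<\curl v_j,H_l\times\zeta_ju_K\>.
$$
As $H_l$ is harmonic, the $L^3$ norm of $\nabla H_l$ on $\supp\,\zeta_j$ is at most $C2^j\|H_l\|_3$. So \eqref{moll} bounds the time integral of this expression by $Ca_ja_l2^{(j-l)/3}$, and the sum over $j$ is $O(a_l)$.
\end{proof}

The fields $J_l^*u_K$ vanish near the wall. So \eqref{work} also shows that the work in \eqref{balance} is determined by $f$ as a distribution in $\Omega\times(0,T)$.

\subsection{Bounded domains}\label{sec:bounded}

For bounded $\Omega$ we cover the wall by finitely many graph charts, and take $\Q_k$ to be the union of their dyadic squares. Lemmas \ref{increments} and \ref{carleson}--\ref{decay} are proved chart by chart, and the global cutoffs are taken to be functions of $\dist(x,\partial\Omega)$. Only the regularisation has to be changed.

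Choose a smooth field $\xi$ that points into $\Omega$ along the wall, such that $\Xi(x)=x+2^{-K}\xi(x)$ maps $\Omega$ to points at distance at least $2^{1-K}$ from the wall. Let $\tilde u$ be the usual mollification of $u$ at scale $2^{-K}$, and define
$$
J_Ku=(\nabla\Xi)^{\mathsf T}\,\tilde u\circ\Xi.
$$
This operator maps gradients to gradients, so $J_K^*$ again preserves $\D_\sigma$.

The field $J_Ku$ differs from the divergence-free field $\det(\nabla\Xi)(\nabla\Xi)^{-1}\tilde u\circ\Xi$ by $O(2^{-K})$ in $L^3$ and by $O(2^{-K/3})$ in $W^{1,3}$. Extend this difference to $\R^3$ and let $\nabla\pi$ be its gradient part, which obeys the same bounds. Then $v_K:=J_Ku-\nabla\pi$ is divergence free, and $\P v_K=\P J_Ku$. The estimate \eqref{moll} holds once we add $2^{-2K/3}\|u\|_X$ to $a_K$.

The pull-back by $\Xi$ of the one-form $\curl\tilde u\times\tilde u$ is $\curl v_K\times(\nabla\Xi)^{-1}\tilde u\circ\Xi$. Hence \eqref{reg} holds, with $R_K$ the stress of $\tilde u$ composed with $\Xi$, and with an extra term in $g_K$ that is $O(2^{-K/3})$ in $L^{3/2}$. This term disappears in both limits in the proof of Theorem \ref{main}, and the rest of the argument is unchanged.

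\section{Failure of the energy balance on rougher walls}\label{sec:sharp}

We now build a flow in which a horizontal stress $\tau$ is carried towards the wall through fluid moving with velocity $U$. The energy flux $U\cdot\tau$ is the same at every height. We alternate two operations that preserve it: a shear layer changes $U$ in the direction perpendicular to $\tau$, and grooves parallel to $U$ change $\tau$ in the direction perpendicular to $U$. Together they send $U$ to infinity and $\tau$ to zero.

In this section we write $y=x_3$. For constant vectors $a,b$ we set
$$
\{a,b\}\Psi=(b\cdot\nabla\Psi)\,a-(a\cdot\nabla\Psi)\,b.
$$
This field is divergence free and parallel to the level sets of $\Psi$. The \emph{residual} of a velocity and a pressure is $\partial_tu+(u\cdot\nabla)u+\nabla p$.

\subsection{Two planar flows}

We use coordinates $(s,y)$ in the plane, and a bar denotes the mean in $s$. A stream function $\Psi$ has velocity $(\partial_y\Psi,-\partial_s\Psi)$. The first flow is a row of vortices that exerts a non-constant pressure on a flat wall.

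\begin{lemma}\label{row}
There is a smooth steady Euler flow in $\{y\ge0\}$, $2\pi$-periodic in $s$, whose stream function $\Psi_*$ and pressure $p_*$ satisfy
$$
\Psi_*(s,0)=0,\qquad\overline{p_*(s,0)}=0,\qquad\gamma_*:=\overline{p_*(s,0)\cos s}\ne0.
$$
For some constants $c_0,c_1$, the functions $p_*$ and $\Psi_*-c_1y-c_0$ and all their derivatives are $O(\e^{-y})$.
\end{lemma}

\begin{proof}
Take a smooth non-increasing $F$ with $F=1$ on $(-\infty,1]$ and $F=0$ on $[2,\infty)$. Solve $\Psi_0''=F(\Psi_0)$ with $\Psi_0(0)=0$ and $\Psi_0'(0)=-1$. Then $\Psi_0'$ has exactly one zero and is eventually a positive constant.

The operator $L=-\partial_y^2+F'(\Psi_0)$ annihilates $\Psi_0'$. Let $g$ solve $Lg=0$ with $g(0)=0$ and $g'(0)=1$. The Wronskian $\Psi_0'g'-\Psi_0''g$ equals $-1$, so $g$ is eventually linear with negative slope. By Sturm's separation theorem it has exactly one positive zero. Hence $L$, with a Dirichlet condition at $0$, has exactly one negative eigenvalue $-\kappa_0^2$ and no bounded null solution. Let $g_1$ be the eigenfunction.

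We look for solutions $\Psi_0(y)+\xi(\kappa s,y)$ of $\Delta\Psi=F(\Psi)$, with $\xi(\sigma,y)$ small, bounded, even and $2\pi$-periodic in $\sigma$, and zero at $y=0$. Choose $Y$ with $\Psi_0(Y)=3$. The perturbation is harmonic for $y>Y$, so the problem is
$$
(\kappa^2\partial_\sigma^2+\partial_y^2)\xi=F(\Psi_0+\xi)-F(\Psi_0)\quad(0<y<Y),\qquad(\partial_y+\kappa|\partial_\sigma|)\xi=0\quad(y=Y).
$$
This defines a smooth map from $H^2$ into $L^2\times H^{1/2}$. Its linearisation at $(\kappa,\xi)=(\kappa_0,0)$ is Fredholm of index zero, with kernel spanned by $g_1(y)\cos\sigma$. The transversality condition reduces to $2\kappa_0\int_0^\infty g_1^2\ne0$. The theorem of \cite{CR} on bifurcation from a simple eigenvalue therefore gives solutions $\xi=\eps g_1(y)\cos\sigma+o(\eps)$, and these are smooth by elliptic regularity.

They are steady Euler flows. The pressure on the wall is a constant minus $\frac12(\partial_y\Psi)^2$, and its first cosine coefficient is $\eps g_1'(0)+o(\eps)\ne0$. Fix a small $\eps$, rescale the period to $2\pi$, and normalise the pressure to vanish at infinity. The vertical momentum equation shows that $\overline{p_*+(\partial_s\Psi_*)^2}$ is independent of $y$, so $\overline{p_*(s,0)}=0$.
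\end{proof}

The second flow carries a unit stress through $N$ scales. It also has a first integral that changes from $0$ to $1$ on the way.

Fix $A\in C_c^\infty(\frac12,4)$ with $A=1$ on $[1,2]$ and $\sum_{j\in\Z}A(4^jy)^2=1$ for $y>0$. Fix $B\in C_c^\infty(1,2)$ with $B=1$ on $[\frac54,\frac74]$. Given $h>0$ and a large integer $N$, put
$$
h_j=4^{-j}h,\qquad\Lambda_j=N^3/h_j,\qquad r=h_N/2,
$$
and let $V$ be the velocity with stream function
$$
\Psi=\sqrt2\sum_{j=1}^N\Lambda_j^{-1}\Psi_j,\qquad\Psi_j=A(y/h_j)\cos\Lambda_j(s+y)+4B(y/h_j)\cos\sqrt2\Lambda_jy.
$$

\begin{lemma}\label{waves}
There is a pressure $q=O(1)$, supported in $\{r\le y\le h\}$, such that
\begin{equation}\label{waveres}
(V\cdot\nabla)V+\nabla q=(\varrho^+-\varrho^-)(1,0)+\sum_{j=0}^NR_j.
\end{equation}
Here $\varrho^+(y)=O(1/h)$ and $\varrho^-(y)=O(1/r)$ have integral one, and are supported in $[h/2,h]$ and $[r,2r]$ respectively. Each $R_j$ is $O(1/h_j)$, is supported in $\{h_j/2\le y\le2h_j\}$, and has period $2\pi/\Lambda_j$ and mean zero in $s$.
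\end{lemma}

\begin{proof}
We have $(V\cdot\nabla)V=\frac12\nabla|V|^2-\Delta\Psi\nabla\Psi$. Also $\Lambda_j^{-1}(\Delta+2\Lambda_j^2)\Psi_j=O(1/h_j)$ and $|\nabla\Psi|=O(1)$. So, up to gradients and terms of size $O(1/h_j)$, we are left with the products $4\Lambda_i\Lambda_j^{-1}\Psi_i\nabla\Psi_j$.

For $i=j$ these are gradients. The others vanish unless $|i-j|=1$, and the factors $B$ are zero where $\Psi_i$ and $\Psi_j$ overlap. Up to $O(1/h_j)$, such a product is a multiple of
$$
A(y/h_i)A(y/h_j)\,\Lambda_i\cos\Lambda_i(s+y)\sin\Lambda_j(s+y)\,\nabla(s+y).
$$
The trigonometric factor has mean zero, so this is again the gradient of a bounded function up to $O(1/h_j)$.

Finally we adjust the mean of $q$ so that $\overline q=-\overline{V_2^2}$. Then the mean of the left-hand side of \eqref{waveres} is $(\partial_y\overline{V_1V_2},0)$. By orthogonality $\overline{V_1V_2}=-\sum_{j=1}^NA(y/h_j)^2$, which equals $-1$ on $[2r,h/2]$. This gives the terms $\varrho^\pm$, and the rest is split into the $R_j$ by a partition of unity in $y$.
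\end{proof}

For each $j$ choose an interval $I_j\subset[\frac54h_j,\frac74h_j]$ on which $\cos\sqrt2\Lambda_jy$ decreases from $1$ to $-1$. Then $\Psi_j\ge3$ at its lower end and $\Psi_j\le-3$ at its upper end. Take a smooth $G$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[2,\infty)$. Define $G_j=1$ below $I_j$, $G_j=G(\Psi_j)$ on $I_j$, and $G_j=0$ above $I_j$. Set
$$
\Sigma=N^{-1}\sum_{j=1}^NG_j-\varrho(y),
$$
where $\varrho=O(1/N)$ is a bump function on $(h,2h)$, chosen so that $\int_0^\infty\overline\Sigma\d y=0$. Then $\Sigma$ is smooth and
\begin{equation}\label{integral}
V\cdot\nabla\Sigma=0.
\end{equation}
We can write $\Sigma=\partial_y\Sigma^0(y)+\partial_s\Sigma^1(s,y)$. Here $\Sigma^0=O(|y|)$, with $\Sigma^0=y$ for $y\le r$ and $\Sigma^0=0$ for $y\ge2h$. The function $\Sigma^1$ is $O(1/\Lambda_j)$ on $I_j$ and zero outside these intervals.

\subsection{The wall and the solution}

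Fix $p<5/3$, and choose $0<\delta<1/100$ with $p(1+9\delta)\le5/3$. The construction runs over $n\ge n_0$. It involves a large exponent $m$, which is chosen before $n_0$. Implied constants may depend on $\delta$ and $m$ but not on $n_0$, and an exponent $C$ in $n^C$ is always absolute.

Define horizontal vectors
$$
U_n=(n^{1+2\delta},n^{1+\delta}),\qquad Y_n=U_{n+1}-U_n.
$$
Let $\tau_n$ be the solution of $\tau_n\cdot U_n=\tau_n\cdot U_{n+1}=1$, and set $\sigma_n=\tau_n-\tau_{n+1}$. Then
$$
Y_n\perp\tau_n,\qquad\sigma_n\perp U_{n+1}.
$$
Since $|\det(U_n,U_{n+1})|\approx n^{1+3\delta}$, the explicit formula for $\tau_n$ gives
$$
|Y_n|\approx n^{2\delta},\qquad|\tau_n|\approx n^{-1-\delta},\qquad0<|\sigma_n|\lesssim n^{-2-\delta}.
$$
We write $\hat\tau_n$ and $\hat\sigma_n$ for the corresponding unit vectors.

Set $\theta_n=n^{-1-\delta}$, $N_n=\lceil n^{9\delta}\rceil$ and $D_n=(\log n)^2$. Starting from $\ell_{n_0}=1/100$, define the lengths
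$$
h_n=n^{-m}\ell_n,\qquad r_n=\tfrac12\,4^{-N_n}h_n,\qquad\ell_{n+1}=\theta_nr_n.
$$
From now on $h_n$ has this meaning, and $h_{n,j}=4^{-j}h_n$. Note that $\log(1/h_{n+1})\lesssim n^{1+9\delta}$.

Next we choose the horizontal cutoffs. Let $\zeta_n(x_1)$ and $\tilde\zeta_n(x_1)$ be bounded, non-negative and $r_n$-periodic, with $j$th derivatives $O(\ell_{n+1}^{-j})$. We require that:
\begin{itemize}
\item $\zeta_n$ is supported within $\ell_{n+1}$ of $r_n\Z$, and $\zeta_n^4$ has mean $\theta_n$;
\item $\tilde\zeta_n$ vanishes within $4\ell_{n+1}$ of $r_n\Z$, $\tilde\zeta_n\le1+C\theta_n$, and $\tilde\zeta_n^4$ has mean one.
\end{itemize}
Fix $\nu_{n_0}\in C_c^\infty((\frac14,\frac34)^2)$ with $\int\nu_{n_0}^4=1$, and put
$$
\nu_{n+1}=\nu_n\tilde\zeta_n,\qquad\xi_n=\nu_n\zeta_n.
$$
These functions are uniformly bounded because $\sum\theta_n<\infty$. Let $\eta_n$ be a cutoff that equals one within $\ell_n$ of $\supp\,\nu_n$ and vanishes beyond distance $2\ell_n$. Thus $\nu_n$ and $\eta_n$ vary on the scale $\ell_n$, and $\xi_n$ on the scale $\ell_{n+1}$.

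The supports of the $\xi_n$ are disjoint and have area $O(\theta_n)$. On a neighbourhood of $\supp\,\xi_n$ we have $\eta_i=1$ for $i\le n$ and $\eta_i=0$ for $i>n$. On $\supp\,\eta_n$ we have $\eta_i=1$ for $i<n$.

The wall is the graph of $\phi=\sum_n\phi_n$, where
$$
\phi_n=\omega_nh_{n+1}\,\xi_n^2\sin\frac{\hat\sigma_n\cdot x'}{h_{n+1}},\qquad\omega_n=\frac{|\sigma_n|}{\gamma_*n^{2/3}\theta_n}=O(n^{-5/3}).
$$
We have $|\nabla\phi_n|+h_{n+1}|\nabla^2\phi_n|\lesssim|\omega_n|\lesssim|\log h_{n+1}|^{-p}$, and the supports are disjoint. So $\Omega=\{y>\phi\}$ is of class $\W_p$.

To define the velocity, take the second planar flow with $h=h_n$ and $N=N_n$, evaluate it at $s=\hat\tau_n\cdot(x'-tU_n)$, and set
$$
w_n=|\tau_n|^{1/2}\{\hat\tau_n,e_3\}(\nu_n^2\Psi)+\{Y_n,e_3\}(\eta_n\Sigma^0)+\{Y_n,\hat\tau_n\}(\eta_n\Sigma^1).
$$
The associated pressure is $|\tau_n|\nu_n^4q$.

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Evaluate $\chi(y/D_n)\Psi_*(s,y)$ and $\chi(y/D_n)p_*(s,y)$ at the point $(\hat\sigma_n\cdot x',\,y-\phi_n)/h_{n+1}$, and call the results $\Psi_{*,n}$ and $p_{*,n}$. Set
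$$
z_n=n^{1/3}h_{n+1}\{\hat\sigma_n,e_3\}(\xi_n\Psi_{*,n})-\{U_{n+1},e_3\}\Bigl(\phi_n\,\chi\Bigl(\frac y{3D_nh_{n+1}}\Bigr)\Bigr),
$$
with associated pressure $n^{2/3}\xi_n^2p_{*,n}$. Our solution is
\begin{equation}\label{solution}
u=U_{n_0}\chi(y)+\sum_{n\ge n_0}(w_n+z_n).
\end{equation}
The sum is locally finite in $\Omega$, so $u$ is smooth there.

The terms of \eqref{solution} that precede $w_n$ add up to the constant $U_n$ on the support of $w_n$. Those that precede $z_n$ add up to $U_{n+1}$ on the support of $z_n$. Therefore the residual of $u$ is
$$
f=\sum_n(E_n+E_n'),
$$
where $E_n$ is the residual of $U_n+w_n$ and $E_n'$ is that of $U_{n+1}+z_n$.

Near the wall over $\supp\,\xi_n$, the field $U_{n+1}+z_n$ is the sum of $\{U_{n+1},e_3\}(y-\phi_n)$ and a multiple of $\{\hat\sigma_n,e_3\}(\xi_n\Psi_{*,n})$. Both stream functions vanish on the wall. Elsewhere the wall is flat and the vertical velocity vanishes on it. So the $n$th partial sum of \eqref{solution} is tangent for the wall $\sum_{i\le n}\phi_i$. The extensions by zero converge in $L^2$, uniformly in $t$, and hence $u$ is bounded and continuous from $[0,\infty)$ into $H_\sigma$.

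\subsection{Estimates for the velocity and the force}

We call a term a \emph{correction} if a derivative in it falls on $\nu_n$, $\eta_n$ or $\xi_n$. Without corrections,
$$
w_n=|\tau_n|^{1/2}\nu_n^2V+\eta_n\Sigma\,Y_n,
$$
with $V$ lying in the plane spanned by $\hat\tau_n$ and $e_3$. The gradient of this field is $O(n^C/\max(y,r_n))$. The corrections in $w_n$ are $O(n^C|y|/\ell_n)$, and their first derivatives are $O(n^C/\ell_n)$. It follows that the corrections in $E_n$ are $O(n^C/\ell_n)$, and they are supported in $\{y\le2h_n\}$. In the same way the corrections in $E_n'$ are $O(n^C/\ell_{n+1})$, and they are supported in $\{y\le6D_nh_{n+1}\}$.

Below we use the norms of $X$ on an arbitrary time interval of length one. We write $[\cdot]'$ for the seminorm $[\cdot]$ computed on $\Omega\cap\{y<1\}$.

\begin{lemma}\label{besov}
We have $\sup_t\|\delta_zu(t)\|_{L^3}=o(|z|^{1/3})$ as $z\to0$. Moreover $[u]'\lesssim1$ and $\|u\|_X\lesssim n_0^2$.
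\end{lemma}

\begin{proof}
We split $w_n+z_n$ into pieces $F$, each with a length $l$ such that
\begin{equation}\label{piece}
l^{-1/3}\|F(t)\|_{L^3}+l^{2/3}\|\nabla F(t)\|_{L^3}\lesssim n^{-\delta/4}.
\end{equation}

For the $j$th wave and for the $j$th step $N_n^{-1}\eta_nG_jY_n$, take $l=h_{n,j}N_n^{-2}$. The wave has amplitude $O(|\tau_n|^{1/2})$ and frequency $\Lambda_j$, so it contributes at most $C|\tau_n|^{1/2}N_n^3$. The step has amplitude $O(|Y_n|/N_n)$ and jumps across a layer of thickness $O(1/\Lambda_j)$. It contributes at most $C|Y_n|N_n^{-1/3}\lesssim n^{-\delta}$.

For the bump $\varrho$ and the corrections in $w_n$, take $l=h_n$; then \eqref{piece} holds if $m$ is large. For $z_n$, take $l=h_{n+1}$. We have $|z_n|+l|\nabla z_n|\lesssim n^{1/3}$ on a set of volume $O(\theta_nD_nl)$, so it contributes at most $Cn^{-\delta/3}D_n^{1/3}$.

By \eqref{piece}, each piece satisfies
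$$
|z|^{-1/3}\|\delta_zF(t)\|_{L^3}\lesssim n^{-\delta/4}\min\bigl\{(|z|/l)^{2/3},(l/|z|)^{1/3}\bigr\}.
$$
Each dyadic interval contains a bounded number of the lengths $l$. So the sum over all pieces is bounded, and it tends to zero with $z$. The remaining term $U_{n_0}\chi(y)$ is smooth, and constant on $\{y<1\}$.
\end{proof}

Let $f_n^+=\tau_n\nu_n^4\varrho_n^+$, where $\varrho_n^\pm$ are the functions of Lemma \ref{waves} at stage $n$. We regroup the force as
$$
f=f_{n_0}^++\sum_{n\ge n_0}f_n,\qquad f_n=E_n-f_n^++f_{n+1}^++E_n'.
$$

\begin{lemma}\label{force}
If $m$ is large then, for every $\psi\in X$,
$$
\Bigl|\int\<f_n,\psi\>\d t\Bigr|\lesssim n^{-1-\delta}\log n\,[\psi]'+n^{-10}\|\psi\|_X.
$$
\end{lemma}

\begin{proof}
For a length $l$ let $\psi_l(x')$ be the value on the wall of the shifted mollification of $\psi$ at scale $l$. The estimates \eqref{basic} and \eqref{chain} need only a $C^1$ wall. They give, in the norm of $L^3$ on $\T^2$ and in time,
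\begin{equation}\label{traces}
l\|\nabla\psi_l\|\lesssim[\psi]',\qquad\|\psi_l-\psi_{l'}\|\lesssim\bigl(1+|\log(l/l')|\bigr)[\psi]',\qquad\|\psi_l\|\lesssim\log(1/l)\|\psi\|_X.
\end{equation}
If a force $E$ is supported in $\{d\le l\}$, they also give
\begin{equation}\label{column}
\int\<E,\psi\>\d t=\iint_{\T^2}\Bigl(\int E\d y\Bigr)\cdot\psi_l\d x'\d t+O\bigl(l^{1/3}\|E\|_{3/2}[\psi]'\bigr).
\end{equation}
Hence the corrections contribute $O(n^{C-m}\|\psi\|_X)$. So do the terms below in which a cutoff is differentiated, or shifted through one period of a faster oscillation. We fix $m$ so that all these are $O(n^{-10}\|\psi\|_X)$, and we omit them from now on.

\emph{The waves.} We have $(\partial_t+U_n\cdot\nabla)s=0$ and $Y_n\cdot\nabla s=0$. So \eqref{waveres} and \eqref{integral} give
$$
E_n-f_n^+=-\tau_n\nu_n^4\varrho_n^-+|\tau_n|\nu_n^4\sum_jR_j.
$$
Since $R_j$ has mean zero in $s$, we may subtract from $\psi$ its average over one period. So the $j$th term contributes at most
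$$
C|\tau_n|h_{n,j}^{-1/3}\Lambda_j^{-1/3}[\psi]'=C|\tau_n|N_n^{-1}[\psi]',
$$
and the sum over $j$ is $O(|\tau_n|[\psi]')$. By \eqref{traces} and \eqref{column}, and since $\log(r_n/h_{n+1})\lesssim\log n$, the work of $-\tau_n\nu_n^4\varrho_n^-+f_{n+1}^+$ is
\begin{equation}\label{mean1}
\iint\nu_n^4\bigl(-\tau_n+\tau_{n+1}\tilde\zeta_n^4\bigr)\cdot\psi_{r_n}\d x'\d t+O\bigl(|\tau_n|\log n\,[\psi]'\bigr).
\end{equation}

\emph{The grooves.} With $\xi_n$ treated as a constant, $U_{n+1}+z_n$ is steady and invariant in the direction of $U_{n+1}$. Its component in that direction is constant wherever the planar part is non-zero. So $E_n'$ is the residual of the planar part.

This planar part is the flow of Lemma \ref{row}, truncated and then displaced vertically by $\phi_n$. In the region of truncation it is a parallel shear flow up to $O(\e^{-D_n})$, and this error is smaller than any power of $n$. Apart from that error,
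$$
|E_n'|\lesssim n^{2/3}|\omega_n|/h_{n+1}\quad\mbox{on a set of volume}\quad O(\theta_nD_nh_{n+1}).
$$
By the Divergence Theorem, the mean of $\int E_n'\d y$ over one period of the grooves is the mean pressure force on the wall. This equals
$$
n^{2/3}\xi_n^2\ \overline{p_*(s,0)\bigl(\omega_n\xi_n^2\cos s\ \hat\sigma_n-e_3\bigr)}=\theta_n^{-1}\xi_n^4\sigma_n.
$$

Apply \eqref{column} with $l\approx D_nh_{n+1}$, and integrate by parts in the oscillating part of $\int E_n'\d y$. The errors are $O(n^{2/3}|\omega_n|\theta_n^{2/3}D_n[\psi]')$. Replacing $\psi_l$ by $\psi_{r_n}$ costs a further $O(|\sigma_n|\theta_n^{-1/3}\log n\,[\psi]')$. Both are $O(n^{-3/2}[\psi]')$, so the work of $E_n'$ is
\begin{equation}\label{mean2}
\iint\nu_n^4\,\theta_n^{-1}\zeta_n^4\,\sigma_n\cdot\psi_{r_n}\d x'\d t+O\bigl(n^{-3/2}[\psi]'\bigr).
\end{equation}

\emph{Cancellation.} The sum of \eqref{mean1} and \eqref{mean2} contains the $r_n$-periodic function
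$$
-\tau_n+\tau_{n+1}\tilde\zeta_n^4+\sigma_n\theta_n^{-1}\zeta_n^4.
$$
Its mean is $-\tau_n+\tau_{n+1}+\sigma_n=0$, and its $L^{3/2}$ norm is $O(|\tau_n|)$. An integration by parts in $x_1$ and \eqref{traces} bound its contribution by $C|\tau_n|[\psi]'$.
\end{proof}

\begin{theorem}\label{sharp}
For every $p<5/3$ there are a domain $\Omega=\{x_3>\phi(x')\}$ of class $\W_p$, a time $T$, an admissible force $f$ and a weak solution $u\in C([0,T];H_\sigma)\cap L^\infty(0,T;L^3)$ with the following properties. Both $u$ and $f$ are smooth in $\Omega\times[0,T]$,
$$
\sup_t\|\delta_zu(t)\|_{L^3}=o(|z|^{1/3})\qquad\mbox{as}\quad z\to0,
$$
so that \eqref{bulk} holds, and yet
$$
\tfrac12\|u(T)\|_{L^2}^2<\tfrac12\|u(0)\|_{L^2}^2+\pair fu_T.
$$
\end{theorem}

\begin{proof}
Take $u$ from \eqref{solution}. It satisfies the equations classically in $\Omega$, and it has the stated regularity by Lemma \ref{besov}. By Lemma \ref{force} its force is admissible on every bounded time interval.

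On the support of $f_{n_0}^+$ we have $u=U_{n_0}+O(1)$. Since $U_{n_0}\cdot\tau_{n_0}=1$ and $\int\nu_{n_0}^4=1$, this gives $\<f_{n_0}^+,u\>=1+O(|\tau_{n_0}|)$. By Lemmas \ref{besov} and \ref{force}, the work of all the remaining terms in a unit time interval is at most
$$
C\sum_{n\ge n_0}\bigl(n^{-1-\delta}\log n+n^{-10}n_0^2\bigr)
$$
in absolute value. So if $n_0$ is large then $\pair fu_T\ge T/2$ for every positive integer $T$. The energy is bounded uniformly in time, and the result follows on taking $T$ large.
\end{proof}

The same example can be placed on a flat piece of the boundary of a smooth bounded domain. One replaces $U_{n_0}\chi(y)$ by $\{U_{n_0},e_3\}(y\tilde\chi)$, where $\tilde\chi(x)$ is a cutoff equal to one on a neighbourhood of $[0,1]^2\times[-1,1]$. The extra residual is smooth and does no work.

\section{Conclusion}

The bulk condition \eqref{bulk} implies the energy balance with no assumption on the pressure and no further assumption at the boundary, provided that the normal has modulus of continuity $O(|\log r|^{-5/3})$. In the presence of admissible forces this is the exact threshold: the implication holds in every domain of class $\W_p$ if and only if $p\ge5/3$. Whether an unforced solution satisfying \eqref{bulk} can lose energy at a rougher wall remains open. Theorem \ref{sharp} shows that any proof to the contrary would have to break down under forces that are harmless at a smooth wall.

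\begin{thebibliography}{99}

\bibitem[Bardos et~al.(2023)]{BBT} Bardos, C., Boutros, D.W.\ \& Titi, E.S. (2023) H\"older regularity of the pressure for weak solutions of the 3D Euler equations in bounded domains. arXiv:2304.01952.

\bibitem[Bardos \& Titi(2018)]{BT} Bardos, C.\ \& Titi, E.S. (2018) Onsager's conjecture for the incompressible Euler equations in bounded domains. {\it Arch.\ Ration.\ Mech.\ Anal.} {\bf228}, 197--207.

\bibitem[Bardos et~al.(2019)]{BTW} Bardos, C., Titi, E.S.\ \& Wiedemann, E. (2019) Onsager's conjecture with physical boundaries and an application to the vanishing viscosity limit. {\it Comm.\ Math.\ Phys.} {\bf370}, 291--310.

\bibitem[Campanato(1965)]{C} Campanato, S. (1965) Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$. {\it Ann.\ Mat.\ Pura Appl.} {\bf69}, 321--381.

\bibitem[Cheskidov et~al.(2008)]{CCFS} Cheskidov, A., Constantin, P., Friedlander, S.\ \& Shvydkoy, R. (2008) Energy conservation and Onsager's conjecture for the Euler equations. {\it Nonlinearity} {\bf21}, 1233--1252.

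\bibitem[Cheskidov \& Luo(2021)]{CL} Cheskidov, A.\ \& Luo, X. (2021) Anomalous dissipation, anomalous work, and energy balance for the Navier--Stokes equations. {\it SIAM J.\ Math.\ Anal.} {\bf53}, 3856--3887.

\bibitem[Cheskidov \& Peng(2025)]{CP} Cheskidov, A.\ \& Peng, Q. (2025) Anomalous dissipation at Onsager-critical regularity. arXiv:2512.24568.

\bibitem[Constantin et~al.(1994)]{CET} Constantin, P., E, W.\ \& Titi, E.S. (1994) Onsager's conjecture on the energy conservation for solutions of Euler's equation. {\it Comm.\ Math.\ Phys.} {\bf165}, 207--209.

\bibitem[Crandall \& Rabinowitz(1971)]{CR} Crandall, M.G.\ \& Rabinowitz, P.H. (1971) Bifurcation from simple eigenvalues. {\it J.\ Funct.\ Anal.} {\bf8}, 321--340.

\bibitem[De Lellis \& Sz\'ekelyhidi(2013)]{DS} De Lellis, C.\ \& Sz\'ekelyhidi Jr., L. (2013) Dissipative continuous Euler flows. {\it Invent.\ Math.} {\bf193}, 377--407.

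\bibitem[De Rosa \& Inversi(2023)]{DI} De Rosa, L.\ \& Inversi, M. (2023) Dissipation in Onsager's critical classes and energy conservation in $BV\cap L^\infty$ with and without boundary. arXiv:2307.09189.

\bibitem[Dorronsoro(1985)]{D} Dorronsoro, J.R. (1985) A characterization of potential spaces. {\it Proc.\ Amer.\ Math.\ Soc.} {\bf95}, 21--31.

\bibitem[Drivas \& Nguyen(2018)]{DN} Drivas, T.D.\ \& Nguyen, H.Q. (2018) Onsager's conjecture and anomalous dissipation on domains with boundary. {\it SIAM J.\ Math.\ Anal.} {\bf50}, 4785--4811.

\bibitem[Duchon \& Robert(2000)]{DR} Duchon, J.\ \& Robert, R. (2000) Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations. {\it Nonlinearity} {\bf13}, 249--255.

\bibitem[Eyink(1994)]{E} Eyink, G.L. (1994) Energy dissipation without viscosity in ideal hydrodynamics I. {\it Phys.\ D} {\bf78}, 222--240.

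\bibitem[Isett(2018)]{I} Isett, P. (2018) A proof of Onsager's conjecture. {\it Ann.\ of Math.} {\bf188}, 871--963.

\bibitem[Lin \& Zeng(2011)]{LZ} Lin, Z.\ \& Zeng, C. (2011) Inviscid dynamical structures near Couette flow. {\it Arch.\ Ration.\ Mech.\ Anal.} {\bf200}, 1075--1097.

\bibitem[Lions(1996)]{L} Lions, P.-L. (1996) {\it Mathematical Topics in Fluid Mechanics, Vol.\ 1}. Oxford University Press.

\bibitem[Nguyen \& Nguyen(2018)]{NN} Nguyen, Q.-H.\ \& Nguyen, P.-T. (2018) Onsager's conjecture on the energy conservation for solutions of Euler equations in bounded domains. arXiv:1805.03833.

\bibitem[Onsager(1949)]{O} Onsager, L. (1949) Statistical hydrodynamics. {\it Nuovo Cimento Suppl.} {\bf6}, 279--287.

\bibitem[Robinson et~al.(2016)]{RRS1} Robinson, J.C., Rodrigo, J.L.\ \& Skipper, J.W.D. (2016) Energy conservation in the 3D Euler equations on $\T^2\times\R_+$. arXiv preprint.

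\bibitem[Robinson et~al.(2018)]{RRS2} Robinson, J.C., Rodrigo, J.L.\ \& Skipper, J.W.D. (2018) Energy conservation for the Euler equations on $\T^2\times\R_+$ for weak solutions defined without reference to the pressure. arXiv:1806.00290.

\bibitem[Shvydkoy(2009)]{S} Shvydkoy, R. (2009) On the energy of inviscid singular flows. {\it J.\ Math.\ Anal.\ Appl.} {\bf349}, 583--595.

\bibitem[Simader \& Sohr(1992)]{SS} Simader, C.G.\ \& Sohr, H. (1992) A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains. In {\it Mathematical Problems Relating to the Navier--Stokes Equation}, World Scientific, 1--35.

\end{thebibliography}

\end{document}
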